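# The flat metrics of a Hurwitz space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romano proved that a double Hurwitz space carries a flat diagonal metric, and a second or third one when one or both prescribed ramification profiles are trivial. We determine all flat metrics of this kind, allowing arbitrary functions as weights. The result covers every Hurwitz space with at least two moving branch points, all simple, in any genus and degree, with any number of prescribed profiles, and over any base curve. The flat metrics are exactly the infinitesimal automorphisms of a pointed curve canonically attached to the space, with the single exception of cubic polynomials. This classifies the associated Frobenius structures and the local Hamiltonian structures of the associated Whitham hierarchies.

## 1. Results

### 1.1 Setting

Let $\pi:C\to Y$ be a branched cover of compact connected Riemann surfaces, and let $A\subset Y$ be finite. The ramification over $A$ is arbitrary. Outside $A$ there are $n\ge2$ branch points $u_1,\dots,u_n$. Each is *simple*: its fibre contains one ramification point $P_i$, of index 2.

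Moving the $u_i$ in $Y\setminus A$ deforms the cover uniquely. The resulting covers form a connected component $\mathcal H$ of a Hurwitz space, with local coordinates $u_i$. For $Y=\mathbb P^1$, the choice $A=\{\infty\}$ gives Dubrovin's spaces. The choice $A=\{0,\infty\}$ gives Romano's double Hurwitz spaces, with profiles $\mu$ over $0$ and $\nu$ over $\infty$.

Let $B$ be the canonical symmetric bidifferential of $C$ with zero $a$-periods. For a local coordinate $\lambda$ on $Y$, put $x_i=\sqrt{2(\lambda-u_i)}$ and $\Omega(P_i)=(\Omega/dx_i)(P_i)$. Set
$$B_i=B(\cdot,P_i),\qquad \beta_{ij}=B(P_i,P_j)\quad(i\ne j).$$
We use Rauch's formula (see [KK]), where $\partial_k=\partial/\partial u_k$ is taken with $\pi(P),\pi(Q)$ fixed:
$$\partial_kB(P,Q)=B_k(P)B_k(Q).\tag{1}$$

Let $H_1,\dots,H_n$ be nowhere vanishing local solutions of $\partial_jH_i=\beta_{ij}H_j$ $(i\neq j)$. The standard example is $H_i=\phi(P_i)$ for a quasi-momentum differential $\phi$. Given arbitrary germs of holomorphic vector fields $f_i(\lambda)\partial_\lambda$ at the points $u_i$, put
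$$g_f=\sum_{i=1}^n\frac{H_i^2}{f_i(u_i)}\,du_i^2 .\tag{2}$$
Romano's metrics $\eta,g,\tilde\eta$ correspond to $f_i=1,\ u_i,\ u_i^2$.

The Whitham flows have the form $\partial_Tu_i=(X_i/H_i)\,\partial_xu_i$, where $\partial_jX_i=\beta_{ij}X_j$. By Tsarev's theorem [T], the nondegenerate Dubrovin–Novikov Hamiltonian structures of such a flow with distinct velocities are exactly the flat metrics (2).

Flatness of $g_f$ is a linear condition on $f=(f_1,\dots,f_n)$ and does not depend on $H$; see (3) below. Let $\mathcal F$ be its space of solutions.

### 1.2 Previous results

Dubrovin [D] constructed Frobenius manifolds when $A=\{\infty\}$. Krichever [K] obtained WDVV solutions with $\lambda$ replaced by an Abelian integral. Romano [R] proved that on a double Hurwitz space:

- $g$ is flat;
- $\eta$ is flat if $\mu$ is trivial;
- $\tilde\eta$ is flat if $\nu$ is trivial.

He deduced dual-type, conformal and tri-Hamiltonian Frobenius structures. Later constructions include the genus zero structures of [BCRR] and Ma's generalized Frobenius structures [Ma], where $\mu$ is trivial.

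Less is known about necessity. Pavlov and Tsarev [PT] gave a criterion for flatness of the third metric of a homogeneous Egorov system. Curvatures of particular metrics on hyperelliptic spaces are computed in [AG]; see also [P]. Strachan [St] and Romano observe that $\eta$ is "in general" curved on discriminant strata. I know of no previous determination of $\mathcal F$ for general double Hurwitz spaces, or for three or more profiles.

### 1.3 The classification

In the monodromy group of $\pi$, let $N$ be the normal subgroup generated by the transpositions at the $u_i$. Its orbits are blocks, so they define a factorization
$$C\xrightarrow{\ \pi'\ }Y'\longrightarrow Y .$$
The second map is unramified outside $A$ and does not vary in $\mathcal H$. We call $\pi'$ the *primitive part* of $\pi$. If the monodromy group of $\pi$ is the full symmetric group, then $\pi'=\pi$.

Let $D\subset Y'$ be the set of branch points of $\pi'$ lying over $A$. Since $Y'\to Y$ is a local isomorphism at $\pi'(P_i)$, a vector field on $Y'$ determines germs $f_1,\dots,f_n$.

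Call $\mathcal H$ *exceptional* if $\pi'$ is isomorphic to a cubic polynomial $\mathbb P^1\to\mathbb P^1$, with $D=\{\infty\}$. In that case $n=2$.

**Theorem.** *If $\mathcal H$ is not exceptional, then*
$$\mathcal F=H^0\big(Y',T_{Y'}(-D)\big).$$
*That is, $g_f$ is flat if and only if the $f_i$ are the germs of one holomorphic vector field on $Y'$ vanishing on $D$. If $\mathcal H$ is exceptional, then $\mathcal F=H^0(\mathbb P^1,T_{\mathbb P^1})$.*

Outside the exceptional case, $\dim\mathcal F$ is therefore $\max(3-|D|,0)$ if $Y'=\mathbb P^1$. It is $1$ if $Y'$ is elliptic and $D=\emptyset$, and $0$ in all remaining cases.

The inclusion $\supset$ follows from a standard residue calculation and contains Romano's flatness theorem. The reverse inclusion is the new result.

**Corollary A (sharp form of Romano's theorem).** *Consider a component of dimension at least 2 of a double Hurwitz space. Let $k$ be maximal such that $\lambda=w^k$ with $w$ meromorphic on $C$.*

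1. *The space $\mathcal F$ is spanned by $f=u$, together with $u^{1-1/k}$ if $\mu=(k,\dots,k)$, and $u^{1+1/k}$ if $\nu=(k,\dots,k)$. Here $u_i^{1/k}=w(P_i)$. The only exception is genus $0$ with $\{\mu,\nu\}=\{(3k),(k,k,k)\}$, where all three occur.*
2. *The metric $\eta$ is flat if and only if $\mu$ is trivial, or the genus is $0$ and $(\mu,\nu)=((3),(1,1,1))$. The same holds for $\tilde\eta$ with $\mu$ and $\nu$ exchanged.*
3. *If neither $\mu$ nor $\nu$ is $(k,\dots,k)$, Romano's dual-type structure is not the almost dual of any Frobenius manifold, even one with non-flat unit.*

**Corollary B (any number of profiles).** *Let $Y=\mathbb P^1$, let the monodromy group be the full symmetric group, and let $r$ of the prescribed profiles be nontrivial. Then $\dim\mathcal F=\max(3-r,0)$, except for cubic polynomials. In particular, no metric (2) is flat when $r\geq3$.*

In degree 2, this says that the Whitham hierarchies of NLS, KdV and sine-Gordon have exactly 3, 2 and 1 independent local Hamiltonian structures of Dubrovin–Novikov type, in every positive genus.

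As in [R], a *Frobenius structure* is a flat metric with an invariant commutative unital product $\circ$ such that $\nabla+z\,\circ$ is flat for all $z$.

**Corollary C.** *The Frobenius structures with a metric (2) and idempotents proportional to the $\partial_i$ are exactly*
$$g_f,\qquad \partial_i\circ\partial_j=\frac{\delta_{ij}}{c\,f_i(u_i)}\,\partial_i,\qquad 0\ne f\in\mathcal F,\quad c\in\mathbb C^*,$$
*on the locus where all $f_i\neq0$.*

To prove the theorem, we continue a solution $f$ analytically and let branch points collide. Collisions of two moving points glue the $f_i$ into one vector field (§5). Letting two moving points approach a fixed point excludes poles (§6) and forces vanishing on $D$ (§7).

## 2. Curvature

The rotation coefficients of $g_f$ are $\gamma_{ij}=\beta_{ij}\sqrt{f_i/f_j}$. The Lamé equations $\partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}$ hold by (1). The remaining flatness equations are
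$$\partial_i\gamma_{ij}+\partial_j\gamma_{ji}+\sum_{k\ne i,j}\gamma_{ki}\gamma_{kj}=0.$$
After multiplication by $\sqrt{f_if_j}$ they become
$$R_{ij}(f):=\sum_{k=1}^nf_k\,\partial_k\beta_{ij}+\tfrac12(f_i'+f_j')\beta_{ij}=0\qquad(i\ne j).\tag{3}$$
Multiplying by $2\beta_{ij}$ gives
$$\partial_i(f_i\beta_{ij}^2)+\partial_j(f_j\beta_{ij}^2)+\sum_{k\ne i,j}f_k\,\partial_k(\beta_{ij}^2)=0.\tag{4}$$
This says that $\sum f_k\partial_k$ preserves the tensor $\beta_{ij}^2\,du_i\otimes du_j$, which is independent of the local coordinates on $Y$.

The local deformations of $(\pi,A)$ and $(\pi',D)$ coincide and have the same $\beta_{ij}$. We may therefore replace the first pair by the second. The monodromy group of $\pi'$ contains a transitive subgroup generated by transpositions, so it is the full symmetric group. **Through §7 we assume that $\pi$ has degree $d$ and monodromy group $S_d$, and that every point of $A$ is a branch point.** Put $Y^\circ=Y\setminus A$.

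**Lemma 1.** *Let $v=f(\lambda)\partial_\lambda$ be holomorphic near $u_k$, and let $\tilde v$ be its meromorphic lift to $C$. The residue of the 1-form $\tilde vB_iB_j$ at $P_k$ is $f(u_k)\partial_k\beta_{ij}$ if $k\ne i,j$. For $k\in\{i,j\}$ it is*
$$f(u_k)\partial_k\beta_{ij}+\tfrac12f'(u_k)\beta_{ij}.$$

*Proof.* With $x=x_k$ we have $\tilde v=f(u_k+x^2/2)\,x^{-1}\partial_x$. The case $k\neq i,j$ follows from (1). For $k=i$, write
$$B_i=(x^{-2}+S+O(x))\,dx,\qquad B_j=(\beta_{ij}+b_1x+b_2x^2+\cdots)\,dx.$$
The residue is $f(u_i)(b_2+S\beta_{ij})+\frac12f'(u_i)\beta_{ij}$. Since $\partial_ix=-1/x$, the constant term of the identity $\partial_iB_j=\beta_{ij}B_i$ gives $\partial_i\beta_{ij}-b_2=S\beta_{ij}$. ∎

For $v$ holomorphic on $Y$, the residue theorem now gives
$$R_{ij}(v)=-\sum_{x\in\pi^{-1}(A)}\operatorname{Res}_x\ \tilde v\,B_iB_j.\tag{5}$$
If $v$ vanishes on $A$, then $\tilde v$ is holomorphic over $A$. Hence $H^0(Y,T_Y(-A))\subset\mathcal F$.

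## 3. Uniform estimates

The next lemma is a form of the classical area argument of Grunsky and Schiffer. Norms are the conformally invariant $L^2$ norms of 1-forms.

**Lemma 2.** *Let $z$ be an injective holomorphic coordinate on an open set $U\subset C$. Let $w\in U$, and let $\chi\in C_c^\infty(U)$ equal 1 near $w$. Put $B_w=B(\cdot,w)/dz(w)$. Then*
$$\Big\|B_w+\partial\Big(\frac{\chi}{z-w}\Big)\Big\|=\Big\|\frac{\bar\partial\chi}{z-w}\Big\|.$$

*Proof.* The form $\alpha=B_w+d\big(\chi/(z-w)\big)$ is smooth and closed on $C$, and has zero $a$-periods. The bilinear relations give $\int_C\alpha\wedge\bar\alpha=0$. Hence $\|\alpha^{1,0}\|=\|\alpha^{0,1}\|$. ∎

We use two consequences. Both are uniform in the curve and in the choice of $a$-cycles.

**(A)** Suppose the component $U_i$ of $\pi^{-1}\{|\lambda-u_i|<r_i\}$ containing $P_i$ has no other ramification point. It is then the disc $|x_i|<\sqrt{2r_i}$. Rescaling a fixed cut-off function gives
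$$\|B_i\|_{C\setminus U_i}\le c\,r_i^{-1/2}.$$
If $U_j$ is another such disc, disjoint from $U_i$, the mean value inequality gives
$$|\beta_{ij}|\le c\,(r_ir_j)^{-1/2}.$$
The constants are absolute.

**(B)** Consider a sequence of curves with coordinates $z$ whose images eventually contain every compact subset of $\mathbb C\setminus E$, where $E$ is a fixed finite set. Then
$$B-\frac{dz\,dw}{(z-w)^2}\longrightarrow0$$
locally uniformly on $(\mathbb C\setminus E)^2$. Indeed, logarithmic cut-offs at $E\cup\{\infty\}$ can be chosen equal to 1 near a given compact set and with $\|d\chi\|\to0$. Lemma 2 gives $L^2$ convergence near that set, hence uniform convergence on it.

For a rational function $\lambda=F(z)$ with simple critical points $z_1,z_2$, we have
$$\beta_{12}^2=\frac1{(z_1-z_2)^4F''(z_1)F''(z_2)}.\tag{6}$$

A *collision* brings two simple branch points together along a simple arc that avoids the other branch points. Its *type* $e\in\{0,1,2\}$ is the number of letters common to the two transpositions, compared along the arc. Thus $e>0$ exactly when some lift of the arc joins the two ramification points.

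**Lemma 3.** *Let $u_i,u_j$ be the only branch points in a coordinate disc of radius $r$ centred at their midpoint, and let their collision in this disc have type $e$. As $|u_i-u_j|/r\to0$, uniformly in all other data,*
$$(u_i-u_j)^2\beta_{ij}^2\longrightarrow\kappa_e,\qquad \kappa_0=0,\quad\kappa_1=-\tfrac1{36},\quad\kappa_2=-\tfrac14 .$$

*Proof.* For $e=0$, apply (A) with $r_i=r_j=r/2$. For $e=1,2$, make an affine change of $\lambda$. The component containing $P_i,P_j$ becomes the preimage of a large disc under $z^3/3-z$ or $z+1/z$, respectively. Apply (B) and (6). ∎

## 4. Moving branch points

Call a path in $Y^\circ$ *generic* if it is an immersion, meets branch points only at its ends, and has only finitely many self-intersections, all transverse interior double points. Its two ends may coincide.

When $u_k$ moves inside a small disc, the cover outside the disc is unchanged. Over the disc there is one double cover and $d-2$ trivial sheets. If $u_k$ crosses an arc traversing the disc, the two lifts of the arc in the double cover exchange their exit points. The other lifts are unaffected. In particular, a lifted path is carried along by the deformation as long as $P_k$ does not hit it.

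**Lemma 4.** *Let $\gamma$ be a generic path from a non-branch point $y$ to $u_k$, and let $S\subset\pi^{-1}(y)$. Suppose that exactly one of the two lifts of $\gamma$ ending at $P_k$ starts in $S$. By moving only $u_k$, within the trace of $\gamma$, we can reach a cover where the same holds for a simple initial segment of $\gamma$ ending at $u_k$.*

*Proof.* Colour the lifts starting in $S$ red and the others blue. Slide $u_k$ backwards along $\gamma$, shortening $\gamma$, until it reaches a double point $\gamma(t_0)=\gamma(t_1)$ with $t_0<t_1$. Consider the two lifts of $\gamma|_{[0,t_0]}$ ending at $P_k$.

If their colours differ, replace $\gamma$ by $\gamma|_{[0,t_0]}$. If their colours agree, slide past the double point. This exchanges the continuations of two lifts of the same colour, so the colouring over the rest of $\gamma$ is unchanged.

In either case the hypothesis persists and the number of double points drops. ∎

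**Lemma 5.** *Let $\Delta\subset Y$ be a closed disc with no branch point on its boundary. Let $y\in\partial\Delta$, $u_k\notin\Delta$ and $S\subset\pi^{-1}(y)$. Assume one of the following.*

1. *$\Delta$ contains at most one branch point, and $S$ is a nonempty proper subset.*
2. *All components of $\pi^{-1}(\Delta)$ are discs, and $S$ is a single point.*

*Then $u_k$ can be moved outside $\Delta$, with the other branch points fixed, so that it arrives at $y$ with a transposition having exactly one letter in $S$.*

*Proof.* By Lemma 4 it suffices to find a suitable generic path outside $\Delta$. In case 1, the monodromy group over the complement of $\Delta$ is still $S_d$. So every transposition arises from some path to $u_k$. In case 2, the complement of the discs in $C$ is connected. Join $S$ to $P_k$ in it and project. ∎

Apply case 2 to a small disc around $u_i$, with $S$ on a sheet through $P_i$. It shows that *any two moving points admit a collision of positive type*. Lemma 3 and analytic continuation then give
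$$\beta_{ij}\not\equiv0\qquad\text{for all }i\ne j.\tag{7}$$

## 5. Gluing the germs

Fix $f\in\mathcal F$.

**Proposition 6.** *The $f_i$ are the germs of one meromorphic vector field $v$ on $Y^\circ$.*

*Proof.* **Step 1: continuation.** Take a piecewise smooth path in $Y^\circ$ starting at $u_i$, and an index $j\ne i$. Perturb the other $u_k$ so that they avoid the path and $\beta_{ij}$ is not identically zero as a function of $u_i$.

Equation (4) expresses $\partial_i(f_i\beta_{ij}^2)\,du_i$ as a 1-form that is holomorphic along the path. Integrating and dividing by $\beta_{ij}^2$ continues $f_i$ meromorphically along the path.

Consequently the $f_i$ can be carried along any motion of the branch points, and (3) and (4) persist.

**Step 2: a collision of positive type identifies $f_i$ with $f_j$.** Let $c$ be a point near the collision arc where both continuations are holomorphic. Choose the other $u_k$ away from poles of the $f_k$.

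Put $u_i=c+\varepsilon s_i$ and $u_j=c+\varepsilon s_j$. By Lemma 3,
$$\varepsilon^2\beta_{ij}^2\to\kappa_e(s_i-s_j)^{-2}$$
locally uniformly in $s_i,s_j$ and the other $u_k$. Derivatives therefore converge too. Multiplying (4) by $\varepsilon^3$ and letting $\varepsilon\to0$ gives $\kappa_e\,(f_i(c)-f_j(c))=0$. This holds for an open set of $c$.

**Step 3: arbitrary paths.** A *link* is a path in $C$ from some $P_i$ to some $P_j$ whose projection is generic. We allow $i=j$. Call the link *good* if continuing $f_i$ along its projection gives $f_j$. Goodness is unchanged when a link is carried along by a deformation, and a concatenation of good links is good.

We claim that every link, in every deformed cover, is good. We use induction on the number $m$ of interior double points of the projection. For each $m$ we treat distinct endpoints first. Let $\ell$ be the link and $\gamma$ its projection.

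*Suppose $i\ne j$.* If $m=0$, Step 2 applies. Otherwise slide $u_j$ backwards along $\gamma$ until it reaches a double point $\gamma(t_0)=\gamma(t_1)$, with $t_0<t_1$.

- If $\ell(t_0)\ne P_j$, slide slightly further. The link now has $m-1$ double points.
- If $\ell(t_0)=P_j$, the link is a concatenation of two links, each with fewer than $m$ double points.

In both cases $\ell$ is good by induction.

*Suppose $i=j$.* Choose $k\ne i$ and an interior point $\ell(t)$ not lying over a double point. Join $\ell(t)$ to $P_k$ by a path whose projection is generic, is transverse to $\gamma$, and avoids the double points of $\gamma$. Lemma 4, with $S=\{\ell(t)\}$, gives a motion of $u_k$ that brings $P_k$ to $\ell(t)$.

Stop this motion the first time $P_k$ meets $\ell$. Then $\ell$ splits into two links with distinct endpoints, each with at most $m$ double points. Both are good, so $\ell$ is good. This proves the claim.

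**Step 4: descent to $Y^\circ$.** The map $\pi_1(C\setminus\pi^{-1}A)\to\pi_1(Y^\circ)$ is surjective. Otherwise $\pi$ would factor through a nontrivial unramified cover of $Y^\circ$. This is impossible, because $S_d$ is primitive and $\pi$ is branched at $u_1$.

Hence every path in $Y^\circ$ from $u_i$ to $u_j$ is homotopic to the projection of a link. By Step 3, it continues $f_i$ to $f_j$. ∎

## 6. The vector field has no singularities

Assume $v\not\equiv0$. Fix any $a\in Y$ and a small coordinate disc $\Delta=\{|\lambda|\le1\}$ centred at $a$, with $\Delta\cap A\subset\{a\}$. Write $v=f(\lambda)\partial_\lambda$ there.

A *placement at $a$* is a deformed cover with $u_1,u_2$ in the interior of $\Delta\setminus\{a\}$, and with $u'=(u_3,\dots,u_n)$ outside $\Delta$ and away from poles of $v$. Some placement admits a collision of positive type inside $\Delta\setminus\{a\}$. To obtain it, bring $u_1,u_2$ close together as in §4, then transport the pair into $\Delta$.

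Let $W$ be the universal cover of $\{(s_1,s_2)\in(\mathbb C^*)^2:s_1\ne s_2\}$. For any placement, the functions
$$b_\varepsilon(s,u')=\varepsilon^2\beta_{12}^2(\varepsilon s_1,\varepsilon s_2,u')$$
are defined on each compact subset of $W$ for small $\varepsilon>0$, with $u'$ in a small polydisc. They are locally uniformly bounded by (A). Along a sequence $\varepsilon\to0$ they converge to a holomorphic function $b$.

**Lemma 7.** *The function $b$ is homogeneous of degree $-2$ in $s$.*

*Proof.* Apply Lemma 1 to $\lambda\partial_\lambda$ on $\pi^{-1}\{|\lambda|<r\}$. For $K=K(s)$ large and $K\varepsilon<r<1$,
$$(u_1\partial_1+u_2\partial_2+1)\beta_{12}=\frac1{2\pi i}\oint_{\pi^{-1}\{|\lambda|=r\}}\frac{B_1B_2}{d\log\lambda}.$$
Average over $\log r$ and apply Cauchy–Schwarz. By (A), the norms of $B_1$ and $B_2$ over this annulus are $O(\varepsilon^{-1/2})$. So the left side is $O\big(1/(\varepsilon|\log\varepsilon|)\big)$. Multiply by $2\varepsilon^2\beta_{12}=O(\varepsilon)$ and pass to the limit. ∎

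**Lemma 8.** *Suppose $v$ is meromorphic at $a$, of order $p\le0$. Then $p=0$. Moreover, for every placement at $a$,*
$$b=\frac{c}{(s_1-s_2)^2}\tag{8}$$
*with $c$ independent of $s$, and all collisions of $u_1,u_2$ inside $\Delta\setminus\{a\}$ have the same type.*

*Proof.* Multiply (4) by $\varepsilon^{3-p}$. The terms with $k\ge3$ are $O(\varepsilon^{1-p})$, so in the limit
$$\partial_{s_1}(s_1^pb)+\partial_{s_2}(s_2^pb)=0 .$$
Put $w_l=s_l^{1-p}$. The tensor $b\,ds_1ds_2$ is invariant under simultaneous translation of $w_1,w_2$. By Lemma 7 it is also invariant under simultaneous scaling. Therefore
$$b\,ds_1ds_2=c\,\frac{dw_1\,dw_2}{(w_1-w_2)^2}.$$
This holds locally, hence on all of $W$.

At every collision we get $(s_1-s_2)^2b\to c$. Lemma 3 is uniform in $\varepsilon$, so $c=\kappa_e$ for every type $e$ that occurs. The $\kappa_e$ are distinct, so only one type occurs.

Now choose a placement with a collision of positive type, so that $c\ne0$. If $p<0$, then $b$ has a pole at $s_1=\zeta s_2$, where $\zeta^{1-p}=1$ and $\zeta\ne1$. This contradicts holomorphy on $W$. ∎

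**Proposition 9.** *The vector field $v$ is holomorphic on $Y$.*

*Proof.* By Lemma 8, $v$ is holomorphic on $Y^\circ$. It remains only to exclude an essential singularity at a point $a\in A$.

Take a close pair $u_1,u_2$ of type $e>0$ and transport it near a point $\lambda$ with $0<|\lambda|<1/2$. By Lemma 3 there is a small $\delta>0$, independent of $\lambda$, such that
$$\big|(u_1-u_2)^2\beta_{12}^2-\kappa_e\big|<|\kappa_e|/2$$
whenever both points lie within $4\delta|\lambda|$ of $\lambda$.

Put $q=1-\delta$ and $u_2=\lambda$, and let $u_1$ run along the segment from $q\lambda$ to $q^2\lambda$. Cauchy's estimates give, uniformly,
$$\partial_1\log\beta_{12},\ \partial_2\log\beta_{12}=O(1/|\lambda|),\qquad \partial_k\log\beta_{12}=O(1)\quad(k\ge3).$$
Let $M(\lambda)=1+|f(\lambda)|+|\lambda f'(\lambda)|$. Dividing (3) by $\beta_{12}$ gives
$$|\lambda f'(u_1)|\le K\big(|f(u_1)|+M(\lambda)\big).$$
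Gronwall's inequality yields
$$M(q^2\lambda)\le K'\big(M(q\lambda)+M(\lambda)\big),$$
with $K'$ independent of $\lambda$. By iteration, $f$ grows at most like a power of $1/|\lambda|$. So $v$ is meromorphic at $a$, and Lemma 8 excludes a pole. ∎

## 7. Vanishing at the fixed branch points

**Proposition 10.** *If $v(a)\ne0$ for some $a\in A$, then $\mathcal H$ is exceptional.*

*Proof.* The conclusions of Lemma 8 hold at $a$. There are three cases.

**Case 1: $\pi^{-1}(a)$ has at least two points.** The monodromy at $a$ has a cycle $S$ of length $m_1$ with $2\le m_1<d$. By Lemma 5(1), bring $u_1$ into $\Delta$ so that its transposition joins $S$ to another cycle, of length $m_2$. All components over $\Delta$ are still discs. The one containing $P_1$ has degree $m=m_1+m_2\ge3$.

By Lemma 5(2), bring in $u_2$ so that its transposition involves a sheet of this component. It either attaches another disc or turns the component into an annulus. In both cases the component containing $P_1,P_2$ is planar.

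Rescale $\lambda$ by $\varepsilon$ and cap off the boundary of this component. We obtain a rational function
$$F(z)=c_0\,z^{m_1}(z-t)^{m_2}(z-1)^{m_3},\qquad m_3\ne0,\quad m+m_3>0,$$
with nonzero finite critical values $s_1,s_2$. The exponent $m_3$ is negative in the annulus case.

By (B), $b$ is given by (6) for this $F$. Hence $I=(s_1-s_2)^2b$ is a rational function of $t$ alone. Since $t$ varies when $s_1/s_2$ does, (8) forces this rational function to be constant.

Now let $t\to0$. The relevant critical points solve
$$\frac{m_1}z+\frac{m_2}{z-t}+\frac{m_3}{z-1}=0.$$
One satisfies $z_1\sim m_1t/m$, with $|F(z_1)|\asymp|t|^m$ and $|F''(z_1)|\asymp|t|^{m-2}$. The other tends to $m/(m+m_3)$. This is a nondegenerate critical point of $z^m(z-1)^{m_3}$ with finite nonzero critical value. Thus $|I|\asymp|t|^{2-m}\to\infty$, a contradiction.

**Case 2: $d=2$.** Every $a'\in A$ is a simple branch point. So $\beta_{a'i}$ is defined, and §3 applies to it. Formula (5) gives
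$$\sum_{a'\in A}f(a')\,\beta_{a'1}\beta_{a'2}=0.$$
Take a placement at $a$ and put $u_l=\varepsilon s_l$ for $l=1,2$. By (A), the terms with $a'\ne a$ are $O(1/\varepsilon)$.

Also by (A), $\varepsilon\beta_{a1}$ and $\varepsilon\beta_{a2}$ converge along a subsequence to holomorphic functions on $W$. Neither limit is identically zero, by Lemma 3 applied to the collision of $u_l$ with $a$. But multiplying the displayed identity by $\varepsilon^2$ shows that their product is zero. This is a contradiction.

**Case 3: $d\ge3$ and the monodromy at $a$ is a $d$-cycle.** Fix a placement. In $\Delta$, choose disjoint simple arcs from a base point to $a$ and to the two moving points, in this cyclic order. Let $\sigma,\tau_1,\tau_2$ be their monodromies. By Lemma 8, the number $e$ of letters common to $\tau_1$ and $\tau_2$ does not depend on the arcs. We may change the arcs by Hurwitz moves $(g,h)\mapsto(ghg^{-1},g)$ and their inverses.

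The permutation $\rho=\sigma\tau_1$ has two cycles, each containing one letter of $\tau_1$. Two Hurwitz moves on $(\sigma,\tau_1)$ conjugate both entries by $\rho$. So $\rho^t\tau_1\rho^{-t}$ and $\tau_2$ have $e$ common letters for every $t\in\mathbb Z$. Averaging over a period in $t$ gives
$$e=\frac1{l}+\frac1{l'},$$
where $l,l'$ are the lengths of the $\rho$-cycles containing the two letters of $\tau_2$.

Since $e$ is an integer, $l=l'=1$ or $l=l'=2$. The first option gives $d=2$. Hence, for every choice of arcs,
$$e=1,\quad\text{and each letter of }\tau_2\text{ lies in a 2-cycle of }\sigma\tau_1.\tag{9}$$

The three letters occurring in $\tau_1,\tau_2$ cut the cycle $\sigma$ into arcs of positive lengths $l_1,l_2,l_3$. Hurwitz moves on $(\tau_1,\tau_2)$ put each of the three transpositions on these letters in the first position. The remaining letter then belongs to the second transposition. Its cycle in $\sigma\tau_1$ has length equal to the sum of the two arcs adjacent to it.

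By (9), all pairwise sums of $l_1,l_2,l_3$ equal 2. Hence $d=3$. Then $\sigma\tau_1$ is a transposition, and (9) gives
$$\sigma\tau_1\tau_2=1.\tag{10}$$

Relation (10) holds for any three disjoint simple arcs in $Y$ to $a,u_1,u_2$, in this cyclic order, that avoid the other branch points. Indeed, shrinking a neighbourhood of the arcs into $\Delta$ produces a placement.

Suppose there is a fourth branch point, or $Y$ has positive genus. Then we can choose the arcs together with a fourth one whose monodromy $h$ is nontrivial. In the first case it leads to the fourth branch point. In the second it leads to one side of a nonseparating simple closed curve disjoint from the other arcs. We choose this curve first, pushing it across $u_1$ if necessary to make its monodromy nontrivial.

Hurwitz moves give the systems
$$(\sigma,\tau_1,\tau_2,h),\qquad(\sigma,\tau_1,h,h^{-1}\tau_2h),\qquad(\sigma,h,h^{-1}\tau_1h,h^{-1}\tau_2h).$$
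Omit the entry $h$ and apply (10) to each. This shows that $h$ commutes with $\tau_2$ and with $\tau_1$. These generate $S_3$, so $h=1$, a contradiction.

Therefore $Y=\mathbb P^1$, $d=3$, and the only branch points are $a,u_1,u_2$. By Riemann–Hurwitz, $C=\mathbb P^1$. Taking $a=\infty$ makes $\pi$ a cubic polynomial. ∎

**Proof of the Theorem.** Propositions 6 and 9, together with §2, give
$$H^0(Y,T_Y(-A))\subset\mathcal F\subset H^0(Y,T_Y).$$
By Proposition 10, the first inclusion is an equality unless $\mathcal H$ is exceptional. For cubic polynomials, (6) gives
$$\beta_{12}^2\,du_1du_2=-\frac{du_1du_2}{36(u_1-u_2)^2}.$$
This tensor is Möbius invariant, so in the exceptional case the second inclusion is an equality. ∎

## 8. Proofs of the corollaries

**Corollary A.** The cover $Y'\to\mathbb P^1$ is branched only over $0$ and $\infty$, so it is a power map. For any factorization $\lambda=w^j$, each $N$-orbit lies in a fibre of $w$. So $Y'\to\mathbb P^1$ is the maximal such power map, and $\pi'=w$.

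The set $D$ contains $0$ unless $\mu=(k,\dots,k)$, and contains $\infty$ unless $\nu=(k,\dots,k)$. We have
$$\partial_w=k\lambda^{1-1/k}\partial_\lambda,\qquad w\partial_w=k\lambda\partial_\lambda,\qquad w^2\partial_w=k\lambda^{1+1/k}\partial_\lambda .$$
The Theorem now gives (1), and (2) follows.

For (3), suppose the structure is almost dual to a Frobenius manifold with metric $\eta'$. The two products have the same idempotent directions. So the canonical coordinates $U_i$ of that manifold, normalized as the eigenvalues of multiplication by the Euler field, are nonconstant functions $U_i(u_i)$. The relation $g^{ii}=U_i\,\eta'^{\,ii}$ gives $\eta'=g_f$ with $f_i=u_i/U_i(u_i)$. Hence $\dim\mathcal F\ge2$, which contradicts (1). ∎

**Corollary B.** Here $\pi'=\pi$ and $|D|=r$. ∎

**Corollary C.** We use the standard criterion ([D, Lecture 3], [Man, §I.3]). A semisimple product with a flat invariant metric is Frobenius if and only if its idempotents commute and the 1-form dual to the unit is closed.

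Idempotents $e_i\partial_i$ commute exactly when $e_i=e_i(u_i)$. The 1-form dual to the unit is $\sum_iH_i^2(e_i/f_i)\,du_i$. It is closed exactly when
$$\Big(\frac{e_i}{f_i}-\frac{e_j}{f_j}\Big)\beta_{ij}H_iH_j=0\qquad(i\ne j).$$
By (7), this means that all $e_i/f_i$ equal one constant $c$. ∎

**Remark.** The Theorem also holds for Shramchenko's deformed bidifferentials [Sh], normalized by $\oint_{b}+\,\mathbf q\oint_{a}=0$, whenever the symmetric matrix $\mathbf q$ has positive semidefinite imaginary part. They depend holomorphically on the cover and satisfy (1). The bilinear relations give Lemma 2 with $\le$ in place of equality, which is all the proof uses.
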